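\documentclass[12pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\BS}{\mathrm{BS}}

\title{Base-stock policies in the perishable inventory model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic-review inventory model for a product with a fixed lifetime that is issued oldest first. An optimal policy depends on the ages of all units in stock, whereas a \emph{base-stock policy} ignores them. For i.i.d.\ demand, we prove that the best constant base-stock level costs at most $e/(e-1)\approx 1.582$ times the optimum, for every lifetime, demand distribution and choice of costs. For nonstationary or Markov-modulated demand satisfying Veinott's condition, the same bound holds with levels that depend only on the date and the exogenous state, and $e/(e-1)$ is the exact worst-case ratio in this class. Without that condition, the ratio is below $2.55$. The proofs rest on a comparison between the outdating of an arbitrary policy and that of a base-stock policy.

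\smallskip
\noindent\textbf{Key words:} perishable inventory; base-stock policies; outdating; worst-case ratio; interval packing.
\end{abstract}

\maketitle

\section{Introduction}

We consider the classical inventory model for a perishable product. Stock is reviewed periodically, orders are delivered at once, the oldest units are issued first, and a unit that is not used within $m$ periods is discarded. Blood products and fresh food are the standard applications. The model goes back to Nahmias \cite{N75} and Fries \cite{F75}, who showed that the optimal order depends on the whole age profile of the stock. The associated dynamic program has an $(m-1)$-dimensional state and is impractical unless the lifetime is short; see Nahmias \cite{N82} for a survey.

Two ways around this difficulty have been developed: base-stock policies, and balancing policies with worst-case guarantees.

A base-stock (or critical number) policy raises the total stock to a prescribed level, regardless of ages. For i.i.d.\ demand, such policies were analyzed by Cohen \cite{C76} and Chazan and Gal \cite{CG77}. Approximations of the best level were given by Nahmias \cite{N76}, Nandakumar and Morton \cite{NM93} and Cooper \cite{C01}, and they perform very well in numerical tests. Zhang et al.\ \cite{ZCS18} proved convexity of the cost in the level and used it to learn the best level from sales data. Bu et al.\ \cite{BGC23} showed that a base-stock policy is asymptotically optimal when the lifetime, the demand population, the shortage cost or the outdating cost becomes large. These results leave open whether the loss from ignoring ages is bounded over all instances. To our knowledge, no bound on the ratio to the optimal cost that is independent of $m$ has been available.

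Balancing policies do track the ages. Building on Levi et al.\ \cite{LPRS07}, Chao et al.\ \cite{CGSZ15} constructed a policy whose guarantee lies between $2$ and $3$ for general demand, and another with guarantee $2$ for independent and stochastically nondecreasing demands. Zhang et al.\ \cite{ZAW23} obtained the guarantee $2$ whenever oldest-first issuing is optimal. For nonperishable products, uniform guarantees for simple policies have recently been found by Xin \cite{X26} and Hu \cite{H26a} in lost-sales models, and by Hu \cite{H26b} in dual sourcing, where the constant $e/(e-1)$ also appears.

This paper has two aims.
\begin{enumerate}
\item We show that, for i.i.d.\ demand, a single base-stock level is within a factor $e/(e-1)$ of the best nonanticipative policy, for both the discounted and the average cost (Theorem \ref{thm_iid}). Only a finite mean is assumed. Base-stock policies thus have a better guarantee than the factor $2$ of \cite{CGSZ15,ZAW23}.
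\item We determine the exact worst-case ratio for nonstationary and Markov-modulated demand under the condition of Veinott \cite{V65}. This condition covers independent stochastically nondecreasing demands, and all demands when there is no holding cost. The ratio is $e/(e-1)$ (Theorems \ref{thm_main} and \ref{thm_sharp}). When the condition fails, we obtain a bound smaller than $2.55$ (Theorem \ref{thm_general}).
\end{enumerate}
Our extremal examples have independent but not identically distributed demands. We do not know the exact ratio within the i.i.d.\ subclass, or when Veinott's condition is dropped.

The main step is Theorem \ref{thm_compare}: a policy that reaches given levels with probability at least $v$ in every period discards, on average, at least $v$ times as much as the base-stock policy with those levels. This is not evident, because the policy knows the ages and may stay below the levels exactly when ordering is most wasteful. We deal with this by splitting the outdating of the base-stock policy into increments that depend only on \emph{future} demands. The levels are then taken to be quantiles of the stock of the competing policy, at a common random rank. This last averaging is of the kind used for the ski-rental problem \cite{KMMO94} and in the prophet inequalities of Hill and Kertz \cite{HK83}.

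Section \ref{sec_prelim} describes the model and recalls how outdating is computed. Section \ref{sec_compare} contains the comparison inequalities, and Section \ref{sec_ratio} derives the guarantees from them. Section \ref{sec_examples} gives the extremal examples.

\section{Preliminaries}\label{sec_prelim}

We first define the model and the base-stock policies. We then express cumulative outdating as the value of a packing problem.

\subsection{The perishable inventory model}
Fix a lifetime $m\geq1$ and a horizon $T\in\mathbb{N}\cup\{\infty\}$. At the start of period $t$ an exogenous state $\omega_t$, with values in a Borel space, is observed. An order is then placed, and an integrable demand $D_t\geq0$ occurs. We write $D_{j,t}:=D_j+\dots+D_t$. Let $U$ be an independent random variable, available for randomization, and put
\[
\F_t:=\sigma(U,\omega_1,D_1,\dots,\omega_{t-1},D_{t-1},\omega_t),\qquad \G_t:=\sigma(\omega_j,D_j;\ j\geq t).
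\]
We assume the Markov property:
\begin{equation}\label{markov}
\F_t\text{ and }\G_t\text{ are conditionally independent given }\omega_t .
\end{equation}
The state may represent, for instance, a demand forecast. When the demands are independent, we take $\omega_t$ to be constant, and all conditioning on it can be ignored.

Let $x_t$ be the usable stock at the start of period $t$, with $x_1=0$. A \emph{policy} $\pi$ chooses a finite $\F_t$-measurable stock $y_t\geq x_t$ by ordering $y_t-x_t$ fresh units. A unit ordered in period $t$ can be used in periods $t,\dots,t+m-1$. Demand is met from the oldest units first, and unmet demand is lost. The stock left after demand is $I_t:=(y_t-D_t)^+$. Of this, an amount $o_t$ has reached the end of its life and is outdated, so that
\begin{equation}\label{dynamics}
x_{t+1}=I_t-o_t .
\end{equation}
The cumulative outdating is $O_n:=o_1+\dots+o_n$, which vanishes for $n<m$.

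Given unit costs $p,h,\theta\geq0$ and a discount factor $\beta\in(0,1]$, the shortage, holding and outdating costs are
\[
P(\pi):=p\sum_{t=1}^T\beta^{t-1}\E(D_t-y_t)^+,\quad
H(\pi):=h\sum_{t=1}^T\beta^{t-1}\E I_t,\quad
W(\pi):=\theta\sum_{t=1}^T\beta^{t-1}\E o_t ,
\]
with $0\cdot\infty=0$. We set
\[
C(\pi):=P(\pi)+H(\pi)+W(\pi),\qquad \OPT:=\inf_\pi C(\pi).
\]
Define the one-period cost
\[
G_t(y,\omega):=\E\big[h(y-D_t)^++p(D_t-y)^+\,\big|\,\omega_t=\omega\big],\qquad y\geq0,
\]
which is nonnegative and convex in $y$. By \eqref{markov},
\begin{equation}\label{PH}
P(\pi)+H(\pi)=\sum_{t=1}^T\beta^{t-1}\E\, G_t(y_t,\omega_t).
\end{equation}

\begin{remark}
(i) Suppose that unmet demand is backlogged at cost $p$ per unit and period. Since delivery is immediate, nothing is gained by carrying a backlog past the next order. The stock on hand and the costs then evolve exactly as above, so our results apply.

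(ii) Suppose, in the lost-sales model with $T<\infty$, that units are bought at a price $c\in[0,p]$ and that the final stock is refunded at this price. By \eqref{dynamics}, this replaces $(p,h,\theta)$ by $(p-c,\,h+(1-\beta)c,\,\theta+\beta c)$ and adds the same nonnegative constant to the cost of every policy. Our upper bounds on cost ratios are therefore preserved.
\end{remark}

\subsection{Base-stock policies}
A \emph{family of levels} $s$ is a sequence of measurable functions $s_t(\cdot)$ with values in $[0,\infty)$; we abbreviate $s_t(\omega_t)$ to $s_t$. The \emph{base-stock policy} $\pi^s$ is defined by
\[
y_t=\max(x_t,s_t).
\]
For independent demands, the levels are numbers fixed in advance. Quantities generated by $\pi^s$ carry the superscript $s$, and we put $\BS:=\inf_s C(\pi^s)$.

Some of our results use the following condition, under which a myopic policy is optimal for a nonperishable product \cite{V65}.

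\begin{assumption}\label{ass}
There are measurable functions $\bar s_t(\cdot)$ with values in $[0,\infty]$ such that $G_t(y,\omega)$ is nonincreasing in $y$ for $y\leq\bar s_t(\omega)$ and nondecreasing for $y\geq\bar s_t(\omega)$, and
\[
\bar s_t(\omega_t)-D_t\leq\bar s_{t+1}(\omega_{t+1})\quad\text{a.s.},\qquad t<T.
\]
\end{assumption}

If $h=0$, this holds with $\bar s_t=\infty$. If $h>0$ and the demands are independent and stochastically nondecreasing, it holds with $\bar s_t=\inf\{y\geq0:\p(D_t\leq y)\geq p/(p+h)\}$.

\subsection{Review of the outdating process}
For a finite real sequence $g=(g_t;\,a\leq t\leq b)$, let
\[
K(g):=\max\Big\{\sum_{t\in A}g_t:\ A\subset\{a,\dots,b\},\ |t-t'|\geq m\text{ for distinct }t,t'\in A\Big\}.
\]
The empty set is allowed, and $K$ vanishes on the empty sequence. This is the value of a weighted interval scheduling problem \cite[Section 6.1]{KT06}. The function $K$ is nonnegative and convex. If $g$ has at most $m$ terms, then $K(g)=\max_t g_t^+$.

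The next lemma solves the classical recursion for the outdating process (see, e.g., \cite{C76,C01}). A proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem_outdating}
For every policy, every family of levels $s$ and every finite $n\leq T$,
\begin{align}
O_n&=K\big(y_t-D_{t,t+m-1};\ 1\leq t\leq n-m+1\big),\label{O_general}\\
O^s_n&=K\big(s_t-D_{t,t+m-1};\ 1\leq t\leq n-m+1\big).\label{O_base}
\end{align}
\end{lemma}

Note that \eqref{O_base} involves the levels themselves, even when the stock exceeds them. Summation by parts gives, for finite $N\leq T$,
\begin{equation}\label{abel}
\sum_{t=1}^N\beta^{t-1}o_t=(1-\beta)\sum_{n=1}^{N-1}\beta^{n-1}O_n+\beta^{N-1}O_N .
\end{equation}
In particular $W(\pi^s)$ is convex in $s$, as is known for constant levels \cite{CG77,ZCS18}.

\section{Comparison with base-stock policies}\label{sec_compare}

Here we bound the outdating and holding costs of a base-stock policy by those of an arbitrary policy. Assumption \ref{ass} is not needed.

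\subsection{A pathwise inequality}
For $g=(g_t;\,a\leq t\leq b)$, define the \emph{backward increments}
\[
k_t(g):=K(g_t,\dots,g_b)-K(g_{t+1},\dots,g_b),\qquad a\leq t\leq b .
\]
They are nonnegative, their sum is $K(g)$, and $k_t(g)$ depends only on $g_t,\dots,g_b$. The following lemma says that lowering some terms of $g$, by any amount, costs at most the corresponding increments.

\begin{lemma}\label{lem_path}
For any real sequences $g$ and $g'$ indexed by $\{a,\dots,b\}$,
\[
K(g')\geq\sum_{t=a}^b k_t(g)\,1_{\{g'_t\geq g_t\}} .
\]
\end{lemma}

\begin{proof}
Write $k_t:=k_t(g)$ and
\[
K_t:=K(g_t,\dots,g_b),\qquad K'_t:=K(g'_t,\dots,g'_b),\qquad \Sigma_t:=\sum_{j=t}^b k_j1_{\{g'_j\geq g_j\}},
\]
all of these being zero for $t>b$. Distinguishing whether or not the index $t$ is selected, we have
\begin{equation}\label{backward}
K_t=\max(K_{t+1},\,g_t+K_{t+m}),\qquad K'_t=\max(K'_{t+1},\,g'_t+K'_{t+m}).
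\end{equation}
We prove $K'_t\geq\Sigma_t$ by backward induction on $t$. It is trivial for $t>b$.

(i) If $g'_t<g_t$ or $k_t=0$, then $K'_t\geq K'_{t+1}\geq\Sigma_{t+1}=\Sigma_t$.

(ii) Suppose $g'_t\geq g_t$ and $k_t>0$. Then $K_t>K_{t+1}$, so \eqref{backward} gives
\[
g_t=K_t-K_{t+m}=k_t+\dots+k_{t+m-1}.
\]
Therefore
\[
K'_t\geq g'_t+K'_{t+m}\geq k_t+\dots+k_{t+m-1}+\Sigma_{t+m}\geq\Sigma_t .
\]
The case $t=a$ is the assertion.
\end{proof}

\begin{proposition}\label{prop_compare}
Let $\pi$ be a policy and $s$ a family of levels. Let $1\leq a\leq b\leq T$ with $b$ finite, and for $a\leq t\leq b$ let $Z_t$ be a real $\G_t$-measurable random variable. If $k_t$ are the backward increments of $(s_t-Z_t;\,a\leq t\leq b)$, then
\[
\E\,K(y_t-Z_t;\ a\leq t\leq b)\geq\sum_{t=a}^b\E\big[k_t\,\p(y_t\geq s_t\mid\omega_t)\big].
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem_path}, the left-hand side is at least $\sum_t\E[k_t1_{\{y_t\geq s_t\}}]$. The increment $k_t\geq0$ is a function of $(s_j(\omega_j)-Z_j;\,j\geq t)$ and is thus $\G_t$-measurable. The event $\{y_t\geq s_t\}$ belongs to $\F_t$, so \eqref{markov} gives $\p(y_t\geq s_t\mid\G_t)=\p(y_t\geq s_t\mid\omega_t)$. It remains to condition the $t$-th term on $\G_t$.
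\end{proof}

\subsection{Outdating costs}
We apply Proposition \ref{prop_compare} with $Z_t$ equal to the demand over the lifetime of a unit ordered in period $t$.

\begin{theorem}[Comparison of outdating]\label{thm_compare}
Let $\pi$ be a policy, $s$ a family of levels and $v\in(0,1]$. Suppose that
\begin{equation}\label{reach}
\p(y_t\geq s_t\mid\omega_t)\geq v\quad\text{a.s.\ for every }t.
\end{equation}
Then $\E O_n\geq v\,\E O^s_n$ for every finite $n\leq T$, and $W(\pi)\geq v\,W(\pi^s)$.
\end{theorem}

\begin{proof}
We may assume $n\geq m$. Take $a=1$, $b=n-m+1$ and $Z_t=D_{t,t+m-1}$ in Proposition \ref{prop_compare}. By Lemma \ref{lem_outdating}, its left-hand side is $\E O_n$, and $\sum_tk_t=O^s_n$. This proves the first claim. The second follows from \eqref{abel}, together with monotone convergence if $T=\infty$.
\end{proof}

\begin{remark}
For $m=1$ and independent demands, Theorem \ref{thm_compare} reduces to the elementary bound $\E(y_t-D_t)^+\geq\p(y_t\geq s_t)\,\E(s_t-D_t)^+$.
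\end{remark}

For i.i.d.\ demands and a constant level, only the time average of the probabilities in \eqref{reach} matters. When $T=\infty$ and $\beta<1$, let $Y$ be a random variable with the discounted occupation law of the stock under $\pi$:
\begin{equation}\label{occupation}
\p(Y\in\cdot\,)=(1-\beta)\sum_{t\geq1}\beta^{t-1}\p(y_t\in\cdot\,).
\end{equation}

\begin{corollary}\label{cor_iid}
Suppose that the demands are i.i.d., $T=\infty$ and $\beta<1$. For every policy $\pi$ and every constant level $s\geq0$,
\[
W(\pi)\geq\p(Y\geq s)\,W(\pi^s).
\]
\end{corollary}

\begin{proof}
Fix $n\geq m$ and let $k_t$ be as in the proof of Theorem \ref{thm_compare}. By \eqref{O_base} and stationarity, $K(s-D_{j,j+m-1};\,t\leq j\leq n-m+1)$ has the law of $O^s_{n-t+1}$, which is bounded. Hence $\E k_t=\E o^s_{n-t+1}$. Since $o^s_j=0$ for $j<m$, Proposition \ref{prop_compare} yields
\[
\E O_n\geq\sum_{t=1}^n\p(y_t\geq s)\,\E o^s_{n-t+1},
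\]
which is also true for $n<m$. Multiply by $(1-\beta)\beta^{n-1}$ and sum over $n\geq1$. The left-hand side becomes $\sum_n\beta^{n-1}\E o_n$. The right-hand side is a convolution and becomes $\p(Y\geq s)\sum_j\beta^{j-1}\E o^s_j$.
\end{proof}

\subsection{Holding costs}
When the levels fall over time, the stock under $\pi^s$ may exceed $s_t$. To control the resulting holding cost, define
\[
\overline H(s):=h\sum_{t=1}^T\beta^{t-1}\,\E\max_{(t-m)^+<j\leq t}(s_j-D_{j,t})^+,\qquad
\gamma:=\frac{(m-1)h}{mh+\theta}\in[0,1),
\]
with $\gamma:=0$ if $h=0$.

\begin{proposition}\label{prop_holding}
(i) For every family of levels $s$, we have $H(\pi^s)\leq\overline H(s)$.

(ii) If \eqref{reach} holds, then
\[
v\big(\overline H(s)+W(\pi^s)\big)\leq(1+\gamma)\big(H(\pi)+W(\pi)\big).
\]
\end{proposition}

\begin{proof}
(i) Suppose $I^s_t>0$, and let $j\leq t$ be the last period with a positive order. Then $y^s_j=s_j$, and $j>t-m$ because otherwise all stock would have expired before period $t$. No order arrives in periods $j+1,\dots,t$, and all demand in periods $j,\dots,t$ is met since $I^s_t>0$. Hence $I^s_t\leq s_j-D_{j,t}$.

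(ii) Fix $t$, and apply Proposition \ref{prop_compare} to the indices $(t-m)^+<j\leq t$ with $Z_j=D_{j,t}$. There are at most $m$ of them, so
\[
v\,\E\max_j(s_j-D_{j,t})^+\leq\E\max_j(y_j-D_{j,t})^+ .
\]
By \eqref{dynamics} we have $y_{i+1}\geq y_i-D_i-o_i$, and therefore $(y_j-D_{j,t})^+\leq I_t+o_j+\dots+o_{t-1}$. Each $o_i$ enters these bounds for at most $m-1$ values of $t$, all larger than $i$. With $\Omega:=\sum_i\beta^{i-1}\E o_i$, we obtain
\begin{equation}\label{Hbar}
v\,\overline H(s)\leq H(\pi)+(m-1)h\,\Omega .
\end{equation}
A unit outdated in period $i$ is counted in each of $I_{i-m+1},\dots,I_i$. Thus $H(\pi)+W(\pi)\geq(mh+\theta)\Omega$, and the last term of \eqref{Hbar} is at most $\gamma(H(\pi)+W(\pi))$. Adding the inequality $vW(\pi^s)\leq W(\pi)$ of Theorem \ref{thm_compare} gives the claim.
\end{proof}

\section{On the worst-case ratio of base-stock policies}\label{sec_ratio}

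We now associate with each policy a one-parameter family of base-stock policies, and use Section \ref{sec_compare} to bound the smallest of their costs.

\subsection{Candidate levels}
Fix a policy $\pi$. For $q\in(0,1)$, let $s^q_t(\omega)$ be the conditional $q$-quantile of its stock:
\[
s^q_t(\omega):=\inf\{y\geq0:\ \p(y_t\leq y\mid\omega_t=\omega)\geq q\}.
\]
With a regular version of the conditional law, this is finite and jointly measurable in $(q,\omega)$. It satisfies
\begin{equation}\label{q1}
\p(y_t\geq s^q_t\mid\omega_t)\geq1-q\quad\text{a.s.},
\end{equation}
and, for every measurable $\varphi\geq0$,
\begin{equation}\label{q2}
\int_0^1\E\,\varphi(s^q_t,\omega_t)\,\diff q=\E\,\varphi(y_t,\omega_t).
\end{equation}
Thus \eqref{q1} controls outdating for each $q$, while \eqref{q2} controls the one-period costs on average over $q$. The next lemma combines the two. We write $\log^+x:=\max(\log x,0)$ and interpret $B\log^+(c/B)$ as zero when $B=0$.

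\begin{lemma}\label{lem_average}
Let $f\geq0$ be a function on $(0,1)$ with $A:=\int_0^1f(q)\,\diff q<\infty$, and let $B\in[0,\infty)$. If $c\geq0$ satisfies
\[
c\leq f(q)+\frac{B}{1-q},\qquad 0<q<1,
\]
then
\[
c\leq A+B+B\log^+\frac cB\qquad\text{and}\qquad c\leq\frac e{e-1}(A+B).
\]
\end{lemma}

\begin{proof}
Since $f$ is finite somewhere, $c<\infty$. The first inequality is clear if $B=0$ or $c\leq B$. Otherwise, integrating the hypothesis over $0<q<1-B/c$ gives $c-B\leq A+B\log(c/B)$. The second inequality follows from the first, because $\log^+x\leq x/e$ implies $B\log^+(c/B)\leq c/e$.
\end{proof}

\subsection{The bound under Veinott's condition}
Under Assumption \ref{ass}, define
\[
\Phi(s):=\sum_{t=1}^T\beta^{t-1}\E\,G_t(s_t,\omega_t)+W(\pi^s),\qquad
\Phi^*:=\inf\{\Phi(s):\ s_t\leq\bar s_t\text{ for all }t\}.
\]
The function $\Phi$ is convex and does not refer to an optimal policy. For independent demands and $T<\infty$, the number $\Phi^*$ is the value of a convex program in $T$ real variables.

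\begin{theorem}\label{thm_main}
Suppose Assumption \ref{ass} holds. Then $C(\pi^s)\leq\Phi(s)$ whenever $s_t\leq\bar s_t$ for all $t$, and
\[
\BS\leq\Phi^*\leq\frac e{e-1}\,\OPT .
\]
Moreover, for every policy $\pi$ with finite cost,
\begin{equation}\label{refined}
\Phi^*\leq C(\pi)+W(\pi)\log^+\frac{\Phi^*}{W(\pi)} .
\end{equation}
\end{theorem}

\begin{proof}
(i) Let $s_t\leq\bar s_t$ for all $t$. We claim that $y^s_t\leq\bar s_t$ a.s. This is true for $t=1$. If it holds for $t$, then \eqref{dynamics} and Assumption \ref{ass} give $x^s_{t+1}\leq(\bar s_t-D_t)^+\leq\bar s_{t+1}$, so it holds for $t+1$. Thus $s_t\leq y^s_t\leq\bar s_t$, and $G_t(y^s_t,\omega_t)\leq G_t(s_t,\omega_t)$. By \eqref{PH}, $C(\pi^s)\leq\Phi(s)$, and hence $\BS\leq\Phi^*$.

(ii) Let $C(\pi)<\infty$ and $q\in(0,1)$, and put $s_t:=\min(s^q_t,\bar s_t)$. By \eqref{q1}, these levels satisfy \eqref{reach} with $v=1-q$. By Assumption \ref{ass}, $G_t(s_t,\omega_t)\leq G_t(s^q_t,\omega_t)$. Theorem \ref{thm_compare} therefore gives
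\[
\Phi^*\leq\Phi(s)\leq f(q)+\frac{W(\pi)}{1-q},\qquad\text{where}\quad f(q):=\sum_{t=1}^T\beta^{t-1}\E\,G_t(s^q_t,\omega_t).
\]
By \eqref{q2} and \eqref{PH}, $\int_0^1f(q)\,\diff q=P(\pi)+H(\pi)$. Lemma \ref{lem_average} now yields \eqref{refined} and $\Phi^*\leq\frac e{e-1}C(\pi)$. We conclude by taking the infimum over $\pi$.
\end{proof}

\begin{remark}
Suppose that $0<\OPT<\infty$ and that an optimal policy spends a fraction $w>0$ of its cost on outdating. By \eqref{refined}, the ratio $R:=\Phi^*/\OPT$ satisfies $R\leq1+w\log(R/w)$. For example, $R<1.26$ if $w\leq0.1$, and $R<1.16$ if $w\leq0.05$. The resulting bound on $R$ tends to $1$ as $w\to0$ or $w\to1$, uniformly in all other data.
\end{remark}

\subsection{A single level for i.i.d.\ demand}
Let the demands be i.i.d.\ and $T=\infty$, and write $G$ for $G_t$. Besides the discounted cost, now denoted by $C_\beta$, we consider the average cost
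\[
\overline C(\pi):=\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\E\big[G(y_t)+\theta o_t\big].
\]

\begin{theorem}\label{thm_iid}
Suppose that the demands are i.i.d.\ with finite mean. With $s$ ranging over constant levels in $[0,\infty)$ and $\pi$ over all policies, the following hold.
\begin{itemize}
\item[(i)] For every $\beta\in(0,1)$, we have $\displaystyle\inf_sC_\beta(\pi^s)\leq\frac e{e-1}\inf_\pi C_\beta(\pi)$.
\item[(ii)] We have $\displaystyle\inf_s\overline C(\pi^s)\leq\frac e{e-1}\inf_\pi\overline C(\pi)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For a constant level, $y^s_t=s$ for all $t$, so $C_\beta(\pi^s)=G(s)/(1-\beta)+W(\pi^s)$. Let $C_\beta(\pi)<\infty$, and let $s^q$ be the $q$-quantile of the variable $Y$ in \eqref{occupation}. Since $\p(Y\geq s^q)\geq1-q$, Corollary \ref{cor_iid} gives
\[
\inf_sC_\beta(\pi^s)\leq\frac{G(s^q)}{1-\beta}+\frac{W(\pi)}{1-q},\qquad0<q<1 .
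\]
The first term on the right integrates to $\E G(Y)/(1-\beta)=P(\pi)+H(\pi)$. The claim follows from Lemma \ref{lem_average}.

(ii) Put $\kappa_N(s):=\E K(s-D_{t,t+m-1};\,1\leq t\leq N)$, which equals $\E O^s_{N+m-1}$ by \eqref{O_base}. Splitting a selected set of indices into two parts shows that $\kappa_{N+N'}\leq\kappa_N+\kappa_{N'}$. By Fekete's lemma,
\[
\lambda(s):=\lim_{N\to\infty}\frac{\kappa_N(s)}N=\inf_{N\geq1}\frac{\kappa_N(s)}N,\qquad\text{and so}\qquad\overline C(\pi^s)=G(s)+\theta\lambda(s).
\]
Using $\kappa_N(s)\geq N\lambda(s)$, we get
\[
(1-\beta)\sum_{n\geq1}\beta^{n-1}\E o^s_n=(1-\beta)^2\sum_{N\geq1}\beta^{N+m-2}\kappa_N(s)\geq\beta^{m-1}\lambda(s).
\]
Hence $(1-\beta)C_\beta(\pi^s)\geq\beta^{m-1}\overline C(\pi^s)$ for every $s$. By (i), every policy $\pi$ satisfies
\[
\beta^{m-1}\inf_s\overline C(\pi^s)\leq\frac e{e-1}(1-\beta)C_\beta(\pi).
\]
The upper Abel limit of a nonnegative sequence is at most its upper Ces\`aro limit, that is, $\limsup_{\beta\uparrow1}(1-\beta)C_\beta(\pi)\leq\overline C(\pi)$. Letting $\beta\uparrow1$ proves (ii).
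\end{proof}

\begin{remark}
A good level can be found without the Markov chain of ages. Selecting indices separately in blocks of length $N$, with $m-1$ indices skipped between blocks, shows that
\[
\frac{\kappa_N(s)}{N+m-1}\leq\lambda(s)\leq\frac{\kappa_N(s)}N .
\]
Any minimizer of the convex function $G(s)+\theta\kappa_N(s)/N$ therefore has an average cost of at most $\big(1+\frac{m-1}N\big)\frac e{e-1}$ times the optimum. Along a demand path, the quantity whose mean is $\kappa_N(s)$ is computed by $N$ steps of \eqref{backward}.
\end{remark}

\subsection{General demand}
Without Assumption \ref{ass}, we replace $\Phi$ by the convex function
\[
\Psi(s):=p\sum_{t=1}^T\beta^{t-1}\E(D_t-s_t)^++\overline H(s)+W(\pi^s).
\]

\begin{theorem}\label{thm_general}
For every demand process satisfying \eqref{markov}, we have $C(\pi^s)\leq\Psi(s)$ for all $s$, and
\[
\BS\leq\inf_s\Psi(s)\leq\frac{\OPT}{1-e^{-1/(1+\gamma)}} .
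\]
The factor on the right is smaller than $1/(1-e^{-1/2})<2.55$.
\end{theorem}

\begin{proof}
The first claim follows from $y^s_t\geq s_t$ and Proposition \ref{prop_holding} (i). Let $C(\pi)<\infty$. By \eqref{q1} and Proposition \ref{prop_holding} (ii),
\[
\inf_s\Psi(s)\leq f(q)+\frac{1+\gamma}{1-q}\big(H(\pi)+W(\pi)\big),\qquad f(q):=p\sum_{t=1}^T\beta^{t-1}\E(D_t-s^q_t)^+ .
\]
By \eqref{markov} and \eqref{q2}, $\int_0^1f(q)\,\diff q=P(\pi)$. Integrate over $0<q<a$, where $a:=1-e^{-1/(1+\gamma)}$. Since $(1+\gamma)\int_0^a(1-q)^{-1}\diff q=1$, we obtain $a\inf_s\Psi(s)\leq C(\pi)$.
\end{proof}

\section{Extremal Examples}\label{sec_examples}

It remains to show that the constant in Theorem \ref{thm_main} cannot be lowered. In the examples below, one extra unit of stock protects against an occasional large demand. A policy that observes the past drops this unit as soon as it would have to be bought afresh, which a base-stock policy cannot do.

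Fix $m\geq2$, $z\in(0,1)$ and an integer $b\geq z^{1-m}$. Set
\[
T=2m-1,\qquad\beta=1,\qquad h=0,\qquad\theta=1,\qquad p=\frac1{1-z},
\]
and define the weights
\[
w_1:=z^m,\qquad w_t:=(1-z)z^{m-t+1},\quad2\leq t\leq m,
\]
whose sum is $z$. The demands are independent, with $D_t=b$ for $t>m$ and, for $t\leq m$,
\[
D_t=\begin{cases}
b&\text{with probability }z,\\
b+1&\text{with probability }(1-z)(1-w_t),\\
mb+1&\text{with probability }(1-z)w_t .
\end{cases}
\]
Assumption \ref{ass} holds because $h=0$. Since $T=2m-1$, Lemma \ref{lem_outdating} reads
\begin{equation}\label{O_example}
O_T=\max_{t\leq m}(y_t-D_{t,t+m-1})^+,\qquad O^s_T=\max_{t\leq m}(s_t-D_{t,t+m-1})^+ .
\end{equation}

\begin{lemma}\label{lem_example}
In this instance, (i) $\BS\geq z$, and (ii) $\OPT\leq z-(m-1)(1-z)z^m$.
\end{lemma}

\begin{proof}
(i) Fix levels $s$. Suppose first that $s_j\geq mb+b$ for some $j\leq m$. With probability $z^m$ all demands equal $b$, and then $O^s_T\geq b$ by \eqref{O_example}. Hence $C(\pi^s)\geq bz^m\geq z$.

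Now suppose that $s_t<mb+b$ for all $t\leq m$. Every demand is at least $b$, so induction gives $x^s_t<mb$ and $y^s_t<mb+b$ for $t\leq m$. Put $u_t:=\min\{1,(s_t-mb)^+\}$. Since $y^s_t\leq\max(s_t,mb)$, a demand of $mb+1$ in period $t$ causes a shortage of at least $1-u_t$. Therefore
\[
P(\pi^s)\geq\sum_{t=1}^mw_t(1-u_t).
\]
For $t\leq m$, let $E_t$ be the event that $D_t=\dots=D_m=b$ and, if $t\geq2$, that $D_{t-1}\neq b$. These events are disjoint and $\p(E_t)=w_t$. On $E_t$ we have $D_{t,t+m-1}=mb$, so $O^s_T\geq u_t$ by \eqref{O_example}. Thus $W(\pi^s)\geq\sum_tw_tu_t$, and $C(\pi^s)\geq\sum_tw_t=z$.

(ii) For $t\leq m$, let $\pi$ choose $y_t=mb+1$ if $D_j=b$ for all $j<t$, and $y_t=mb$ otherwise. This is feasible because $x_t\leq mb+1-b\leq mb$. For $t>m$, let $y_t=\max(x_t,b)$.

By \eqref{O_example}, one unit is outdated if $D_1=\dots=D_m=b$, and none otherwise. Hence $W(\pi)=z^m=w_1$. A shortage occurs only if $t\leq m$, $y_t=mb$ and $D_t=mb+1$, and it is then one unit. Since $w_tz^{t-1}=(1-z)z^m$ for $t\geq2$,
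\[
C(\pi)=w_1+\sum_{t=2}^mw_t(1-z^{t-1})=z-(m-1)(1-z)z^m .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm_sharp}
For every $m\geq2$, there is an instance with lifetime $m$ and independent demands that satisfies Assumption \ref{ass} and
\[
\OPT\leq\Big(1-\Big(1-\frac1m\Big)^m\Big)\BS,\qquad0<\BS<\infty .
\]
Consequently, $e/(e-1)$ is the smallest constant $\alpha$ such that $\BS\leq\alpha\,\OPT$ for all instances satisfying Assumption \ref{ass}.
\end{theorem}

\begin{proof}
Take $z=1-1/m$ in Lemma \ref{lem_example}. Then $(m-1)(1-z)=z$, so $\OPT\leq z(1-z^m)\leq(1-z^m)\BS$. Since $z^m\to1/e$ as $m\to\infty$, the second claim follows from this and Theorem \ref{thm_main}.
\end{proof}

The resulting lower bound on $\BS/\OPT$ is $4/3$ for $m=2$. It is approximately $1.421$, $1.487$ and $1.535$ for $m=3$, $5$ and $10$, compared with the upper bound $e/(e-1)\approx1.582$.

\appendix

\section{Proof of Lemma \ref{lem_outdating}}\label{app}

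Fix $t$ with $t+m-1\leq T$, and follow the $y_t$ units that are in stock after ordering in period $t$. They are issued before any unit ordered later, and they are the only units that can expire in periods $t,\dots,t+m-1$. For $j$ in this range, let $r_j$ be the amount of them left after the demand of period $j$ and before outdating. Then
\[
r_t=(y_t-D_t)^+,\qquad r_{j+1}=(r_j-o_j-D_{j+1})^+ .
\]
By induction, $r_j=(y_t-D_{t,j}-o_t-\dots-o_{j-1})^+$. Whatever is left in period $t+m-1$ expires, so, with $O_0:=0$,
\begin{equation}\label{recursion}
o_{t+m-1}=\big(y_t-D_{t,t+m-1}-(O_{t+m-2}-O_{t-1})\big)^+ .
\end{equation}
Writing $g_t:=y_t-D_{t,t+m-1}$, this becomes
\[
O_{t+m-1}=\max(O_{t+m-2},\ O_{t-1}+g_t).
\]
On the other hand, $M_t:=K(g_1,\dots,g_t)$, with $M_t:=0$ for $t\leq0$, satisfies
\[
M_t=\max(M_{t-1},\ M_{t-m}+g_t).
\]
Since $O_n=0$ for $n<m$, induction gives $O_{t+m-1}=M_t$, which is \eqref{O_general}.

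For \eqref{O_base}, it suffices to check that under $\pi^s$ the identity \eqref{recursion} remains true with $s_t$ in place of $y^s_t$. If an order is placed in period $t$, then $y^s_t=s_t$. If not, then nothing expires in period $t+m-1$, so both sides of \eqref{recursion} vanish. Since $s_t\leq y^s_t$, the right-hand side still vanishes after the replacement. \qed

\begin{thebibliography}{99}

\bibitem{BGC23} J. Bu, X. Gong and X. Chao, Asymptotic optimality of base-stock policies for perishable inventory systems. \emph{Management Sci.} 69 (2023), 846--864.

\bibitem{CGSZ15} X. Chao, X. Gong, C. Shi and H. Zhang, Approximation algorithms for perishable inventory systems. \emph{Oper. Res.} 63 (2015), 585--601.

\bibitem{CG77} D. Chazan and S. Gal, A Markovian model for a perishable product inventory. \emph{Management Sci.} 23 (1977), 512--521.

\bibitem{C76} M. A. Cohen, Analysis of single critical number ordering policies for perishable inventories. \emph{Oper. Res.} 24 (1976), 726--741.

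\bibitem{C01} W. L. Cooper, Pathwise properties and performance bounds for a perishable inventory system. \emph{Oper. Res.} 49 (2001), 455--466.

\bibitem{F75} B. E. Fries, Optimal ordering policy for a perishable commodity with fixed lifetime. \emph{Oper. Res.} 23 (1975), 46--61.

\bibitem{HK83} T. P. Hill and R. P. Kertz, Stop rule inequalities for uniformly bounded sequences of random variables. \emph{Trans. Amer. Math. Soc.} 278 (1983), 197--207.

\bibitem{H26a} M. Hu, A tight $\sqrt2$ guarantee for base stock and a 1.6 guarantee for $(r,Q)$ policies in continuous-review lost-sales inventory systems. arXiv:2610.34576.

\bibitem{H26b} M. Hu, An $e/(e-1)$ guarantee for capped base-surge or dual-index policies in periodic-review dual-sourcing. arXiv:2612.43377.

\bibitem{KMMO94} A. R. Karlin, M. S. Manasse, L. A. McGeoch and S. Owicki, Competitive randomized algorithms for nonuniform problems. \emph{Algorithmica} 11 (1994), 542--571.

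\bibitem{KT06} J. Kleinberg and \'E. Tardos, \emph{Algorithm Design}. Addison-Wesley, 2006.

\bibitem{LPRS07} R. Levi, M. P\'al, R. O. Roundy and D. B. Shmoys, Approximation algorithms for stochastic inventory control models. \emph{Math. Oper. Res.} 32 (2007), 284--302.

\bibitem{N75} S. Nahmias, Optimal ordering policies for perishable inventory---II. \emph{Oper. Res.} 23 (1975), 735--749.

\bibitem{N76} S. Nahmias, Myopic approximations for the perishable inventory problem. \emph{Management Sci.} 22 (1976), 1002--1008.

\bibitem{N82} S. Nahmias, Perishable inventory theory: a review. \emph{Oper. Res.} 30 (1982), 680--708.

\bibitem{NM93} P. Nandakumar and T. E. Morton, Near myopic heuristics for the fixed-life perishability problem. \emph{Management Sci.} 39 (1993), 1490--1498.

\bibitem{V65} A. F. Veinott, Jr., Optimal policy for a multi-product, dynamic, nonstationary inventory problem. \emph{Management Sci.} 12 (1965), 206--222.

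\bibitem{X26} L. Xin, Capped base-stock policies: a 2.33-approximation. Preprint, 2026.

\bibitem{ZAW23} C. Zhang, T. Ayer and C. C. White, Truncated balancing policy for perishable inventory management: combating high shortage penalties. \emph{Manuf. Serv. Oper. Manag.} 25 (2023).

\bibitem{ZCS18} H. Zhang, X. Chao and C. Shi, Perishable inventory systems: convexity results for base-stock policies and learning algorithms under censored demand. \emph{Oper. Res.} 66 (2018), 1276--1286.

\end{thebibliography}

\end{document}
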